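\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\title{A short proof of the oscillation theorem \\
for Jacobi matrices with matrix entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\one}{{\bf 1}}
\newcommand{\nul}{{\bf 0}}

\begin{document}

\maketitle

\begin{abstract}
The oscillation theorem of Schulz-Baldes locates the eigenvalues of a block
Jacobi matrix by means of the rotating eigenphases of a unitary matrix. Here
it is derived from one Green's identity and a count of eigenvalues, without
symplectic geometry, winding integrals or homotopies. An example of size
$4\times 4$ and its double show that three clauses of the original statement
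are false as printed: analytic eigenphases need not all make the same number
of turns, and the phase velocity matrix need not be real or self-dual when
the Jacobi matrix is. These clauses are proved in corrected form, and all
others as they stand.
\end{abstract}

\section{Introduction}

Let $V_1,\ldots,V_N$ be selfadjoint and $T_2,\ldots,T_N$ invertible complex
$L\times L$ matrices. They define the Jacobi matrix with matrix entries
$$
H^N\;=\;
\begin{pmatrix}
V_1   & T_2    &        &     \\
T_2^* & V_2    & \ddots &     \\
      & \ddots & \ddots & T_N \\
      &        & T_N^*  & V_N
\end{pmatrix}\;.
$$
Put $T_1=T_{N+1}=\one$. The transfer matrices at energy $E$ and the first
block column of their product are
\begin{equation}
\label{eq-transfer}
\Tt^E_n\;=\;
\begin{pmatrix}(E-V_n)\,T_n^{-1} & -T_n^*\\ T_n^{-1} & \nul\end{pmatrix}\;,
\qquad
\begin{pmatrix}a^E\\ b^E\end{pmatrix}
\;=\;\Tt^E_N\cdots\Tt^E_1\begin{pmatrix}\one\\ \nul\end{pmatrix}\;.
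\end{equation}
The objects of study are the matrix Pr\"ufer phase and its velocity,
\begin{equation}
\label{eq-U}
U^E\;=\;(a^E-\imath\, b^E)(a^E+\imath\, b^E)^{-1}\;,
\qquad
S^E\;=\;\frac{1}{\imath}\,(U^E)^*\,\partial_EU^E\;.
\end{equation}
Below, a {\sl level crossing} is an energy at which two non-identical
analytic eigenvalue branches of $U^E$ meet, and $(U^E)^{1/2}$ is any square
root obtained by functional calculus.

\begin{theo}
\label{theo-osci}
For all $N\geq 1$ and real $E$ the following holds.

\vspace{.1cm}

\noindent {\rm (i)} The inverse in \eqref{eq-U} exists.

\vspace{.1cm}

\noindent {\rm (ii)} $E\mapsto U^E$ is a real analytic path of unitary
matrices.

\vspace{.1cm}

\noindent {\rm (iii)} The eigenvalues of $U^E$ can be written as
$e^{\imath\theta^E_1},\ldots,e^{\imath\theta^E_L}$ with real analytic phases
satisfying
\begin{equation}
\label{eq-limits}
\lim_{E\to-\infty}\theta^E_l\;=\;0\;,\qquad
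\lim_{E\to\infty}\theta^E_l\;=\;2\pi k_l\;,\qquad
k_1+\ldots+k_L\;=\;NL\;,
\end{equation}
where the $k_l$ are positive integers. By relabelling at no more than $L-1$
level crossings one obtains continuous phases, analytic at all other
energies, each of which runs from $0$ to $2\pi N$. In particular, if there is
no level crossing, then $k_l=N$ for all $l$.

\vspace{.1cm}

\noindent {\rm (iv)} The dimension of $\ker(E-H^N)$ is the number of indices
$l$ with $\theta^E_l=\pi \bmod 2\pi$.

\vspace{.1cm}

\noindent {\rm (v)} $S^E>0$, and for both choices in {\rm (iii)} every phase
is strictly increasing.

\vspace{.1cm}

\noindent {\rm (vi)} For real $H^N$, the matrix $U^E$ is symmetric and
$Q^E=(U^E)^{1/2}S^E(U^E)^{-1/2}$ is real. The matrix $S^E$ itself is real if
and only if it commutes with $U^E$.

\vspace{.1cm}

\noindent {\rm (vii)} For even $L$ set
$I=\left(\begin{smallmatrix}\nul&-\one\\ \one&\nul\end{smallmatrix}\right)$
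and call an $L\times L$ matrix $A$ self-dual if $I^*A^tI=A$. Assume
$I^*\overline{V_n}I=V_n$ and $I^*\overline{T_n}I=T_n$ for all $n$ {\rm (}for
selfadjoint entries this is self-duality{\rm )}. Then $U^E$ and $Q^E$ are
self-dual. The matrix $S^E$ itself is self-dual if and only if it commutes
with $U^E$.
\end{theo}

For $T_n>0$ and $N\geq 2$ this is Theorem~1 of Schulz-Baldes \cite{SB1},
except for three clauses. It is asserted there that the {\sl analytic} phases
always have $k_l=N$, and that $S^E$ {\sl itself} is always real in (vi) and
self-dual in (vii). These three assertions are false
(Proposition~\ref{prop-example}), so that a correction cannot be avoided.
Item (iii) retains both the analyticity and the limit $2\pi N$, and combines
them up to at most $L-1$ energies. Items (vi) and (vii) give the asserted
symmetry after an explicit unitary conjugation, and say exactly when the
conjugation can be dropped. That invertible $T_n$ suffice was already
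observed in \cite{SB1,SS}.

\vspace{.2cm}

Matrix oscillation theory by means of unitary matrices has a long history,
see Bott \cite{Bot} and the book of Atkinson \cite{Atk}. The argument of
\cite{SB1} identifies three Lagrangian Grassmannians with sets of unitaries
and obtains (iv) from intersections with a singular cycle. For (v) it
differentiates the product of transfer matrices and adds a kernel computation
to get strict positivity, and for (iii) it uses a winding integral and a
homotopy. The intersection theory was streamlined in \cite{SB2}, and the
result is reviewed or extended along the same lines in \cite{SS,GSV,SU}.
Recently Berkolaiko, Fillman and Sims \cite{BFS} proved the monotonicity and
the eigenvalue count on trees, using Lagrangian spaces of Cauchy data. The
versions stated in \cite{SS} and \cite[Corollary~1.5]{BFS} contain neither the
individual limits $2\pi N$ nor the symmetries, and are not affected by the
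corrections.

\vspace{.2cm}

The present proof works with the selfadjointness of $H^N$ instead of the
symplectic structure of the transfer matrices. In a few lines this gives
\begin{equation}
\label{eq-key}
(U^F)^*\,U^E\;=\;\one\,+\,2\imath\,(E-F)\,(X^F)^*X^E\;,
\qquad E,F\in\RR\;,
\end{equation}
with an explicit injective matrix $X^E$. The value of \eqref{eq-key} at $F=E$
is the unitarity, and its derivative there is the strict positivity. The total
number of turns is $NL$ because $H^N$ has $NL$ eigenvalues, and the
intermediate value theorem distributes the turns evenly. The only result
quoted is Rellich's theorem on the analyticity of eigenvalues, which is also
used in \cite{SB1}.

\vspace{.2cm}

No novelty is claimed for the tools. Lemma~\ref{lem-Green} is the
Christoffel-Darboux formula for matrix orthogonal polynomials, and (iv) rests
on the usual description of their zeros \cite{DPS}. Deducing monotonicity in
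the energy from such an identity is classical \cite{Atk}. In scattering theory
$S^E$ corresponds to the time-delay matrix, and its expression as a Gram matrix
goes back to Smith \cite{Smi}. The symmetrized matrix $Q^E$ is taken from
Brouwer, Frahm and Beenakker \cite{BFB}. Exchanging the tails of two paths at a
meeting point is a familiar device from \cite{KM}. What this note contributes
is the short route through the entire theorem, the correct form of (iii) and
the counterexample.

\vspace{.2cm}

Section~\ref{sec-proof} contains the complete proof of
Theorem~\ref{theo-osci}. Section~\ref{sec-example} presents the counterexample
and is not needed for that proof.

\section{Proof of the oscillation theorem}
\label{sec-proof}

All energies are real. The upper index $E$ is dropped when only one energy is
involved, and a prime denotes $\partial_E$.

\subsection{The matrix solution and Green's identity}

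Define $L\times L$ matrices by $\psi_0=\nul$, $\psi_1=\one$ and
\begin{equation}
\label{eq-rec}
T_{n+1}\psi_{n+1}\;=\;(E-V_n)\,\psi_n\,-\,T_n^*\,\psi_{n-1}\;,
\qquad n=1,\ldots,N\;.
\end{equation}
Then $\Tt_n$ maps $\binom{T_n\psi_n}{\psi_{n-1}}$ to
$\binom{T_{n+1}\psi_{n+1}}{\psi_n}$, so that $a=\psi_{N+1}$ and $b=\psi_N$.
Let $\Psi$ be the $NL\times L$ matrix with blocks $\psi_1,\ldots,\psi_N$. It is
injective because $\psi_1=\one$. If $P:\CC^L\to\CC^{NL}$ is the inclusion of
the last block, \eqref{eq-rec} reads
\begin{equation}
\label{eq-sol}
(E-H^N)\,\Psi\;=\;P\,a\;,\qquad P^*\Psi\;=\;b\;.
\end{equation}
Finally set $\phi_\pm=a\pm\imath\, b$.

\begin{lemma}
\label{lem-Green}
For $E,F\in\RR$,
$$
(\phi_-^F)^*\phi_-^E\,-\,(\phi_+^F)^*\phi_+^E
\;=\;2\imath\,(E-F)\,(\Psi^F)^*\Psi^E\;.
$$
\end{lemma}

\noindent {\bf Proof.} The l.h.s. equals
$2\imath\,\bigl((b^F)^*a^E-(a^F)^*b^E\bigr)$. By \eqref{eq-sol} and the
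selfadjointness of $H^N$, one has $(b^F)^*a^E=(\Psi^F)^*(E-H^N)\Psi^E$ and
$(a^F)^*b^E=(\Psi^F)^*(F-H^N)\Psi^E$.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of (i) and (ii). For $F=E$ the lemma gives
$\|\phi_-v\|=\|\phi_+v\|$ for all $v\in\CC^L$. Thus $\phi_+v=0$ forces
$\phi_-v=0$, hence $\psi_{N+1}v=\psi_Nv=0$, and running \eqref{eq-rec}
backwards yields $v=\psi_1v=0$. So $\phi_+$ is invertible. As $\phi_\pm$ and
$\Psi$ are polynomials in $E$, the matrices
$$
U\;=\;\phi_-\,\phi_+^{-1}\;,\qquad X\;=\;\Psi\,\phi_+^{-1}
$$
are real analytic. Multiplying the identity of the lemma by
$((\phi^F_+)^*)^{-1}$ on the left and by $(\phi^E_+)^{-1}$ on the right gives
\eqref{eq-key}, and in particular $U^*U=\one$.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of (iv). The first $N-1$ block rows of $(E-H^N)x=0$
determine $x$ from its first block $x_1$, namely $x=\Psi x_1$. Therefore
$\ker(E-H^N)=\Psi\ker(a)$ by \eqref{eq-sol}. Since $\Psi$ is injective and
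$U+\one=2\,a\,\phi_+^{-1}$, this space has the same dimension as
$\ker(U+\one)$.
\hfill $\Box$

\subsection{Monotonicity and rotation numbers}

Rellich's theorem is used in the following form \cite[Theorem~II.1.10 and
\S II.6]{Kat}: {\sl the eigenvalues of a real analytic family of normal
matrices on $\RR$, repeated according to multiplicity, can be labelled as real
analytic functions on $\RR$, and each of them locally has a non-vanishing real
analytic eigenvector.} Applying it to $U^E$ and lifting from the circle to
$\RR$ provides analytic phases $\theta_1,\ldots,\theta_L$.

\vspace{.2cm}

\noindent {\bf Proof} of (v) for the analytic phases. Differentiating
\eqref{eq-key} in $E$ and then setting $F=E$ gives
$$
S\;=\;2\,X^*X\;>\;0\;,
$$
because $X$ is injective. Now differentiate the eigenvalue equation
$Uv=e^{\imath\theta_l}v$ and multiply on the left by
$v^*U^*=e^{-\imath\theta_l}v^*$. The terms containing $v'$ cancel, and there
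remains $\theta_l'\,\|v\|^2=v^*Sv>0$.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of (iii) and the rest of (v). By \eqref{eq-rec}, $\psi_n$
has degree $n-1$ in $E$ and an invertible leading coefficient. Hence
$U-\one=-2\imath\,b\,\phi_+^{-1}=\Oo(|E|^{-1})$, and each phase tends to a
multiple of $2\pi$ at either end of the real line. After subtracting the limit
at $-\infty$, the phase $\theta_l$ increases strictly from $0$ to $2\pi k_l$
for some integer $k_l\geq 1$. It is thus equal to $\pi\bmod 2\pi$ at exactly
$k_l$ energies. By (iv), $\sum_lk_l$ is the number of eigenvalues of $H^N$
counted with multiplicity, which is $NL$. This proves \eqref{eq-limits}.

Next consider any continuous, strictly increasing choice of phases satisfying
\eqref{eq-limits}. Unless all $k_l$ are equal to $N$, there are indices with
$k_m<N<k_l$. Put $j=N-k_m$, so that $0<j<k_l-k_m$. The difference
$\theta_l-\theta_m$ has the limits $0$ and $2\pi(k_l-k_m)$, so there is a
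first energy $E_0$ at which it equals $2\pi j$. This is a level crossing. For
$E\geq E_0$ make the replacement
$$
(\theta_l\,,\;\theta_m)\;\longmapsto\;
(\theta_m+2\pi j\,,\;\theta_l-2\pi j)\;.
$$
The result is again a continuous, strictly increasing choice of phases
satisfying \eqref{eq-limits}, and now $k_l=N$. Analyticity is lost at most at
$E_0$, and phases which already had the limit $2\pi N$ are untouched. Starting
from the analytic phases, at most $L-1$ such steps make $L-1$ of the $k_l$
equal to $N$, and then so is the last one.
\hfill $\Box$

\subsection{Time reversal symmetries}

\noindent {\bf Proof} of (vi) and (vii). Let $J=\one$ in the first case and
$J=I$ in the second, and write $A^\sharp=J^*A^tJ$. The map
$A\mapsto (A^*)^\sharp=J^*\overline{A}J$ is antilinear and multiplicative, and
it fixes $V_n$, $T_n$ and $T_n^*$. By \eqref{eq-rec} it fixes $a$ and $b$. It
therefore exchanges $\phi_+$ and $\phi_-$ and sends $U$ to $U^{-1}=U^*$. Taking
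adjoints gives $U^\sharp=U$.

As $\sharp$ is linear and reverses products, it also fixes $U'$ and every
polynomial in $U$, in particular $U^{-1}$ and $U^{-1/2}$. Applied to
$Q=\frac{1}{\imath}\,U^{-1/2}\,U'\,U^{-1/2}$ and
$S=\frac{1}{\imath}\,U^{-1}U'$, it gives
$$
Q^\sharp\;=\;Q\;,\qquad S^\sharp\;=\;U\,S\,U^{-1}\;.
$$
These are the claims, because the selfadjoint matrices $Q$ and $S$ are real
precisely when they are symmetric.
\hfill $\Box$

\section{A counterexample}
\label{sec-example}

The example has positive definite off-diagonal entries and $N=2$, so that it
satisfies all hypotheses of \cite[Theorem~1]{SB1}.

\begin{proposi}
\label{prop-example}
Let $N=L=2$ and
$$
V_1\;=\;\begin{pmatrix}0&1\\1&0\end{pmatrix}\;,\qquad
V_2\;=\;\begin{pmatrix}0&2\\2&0\end{pmatrix}\;,\qquad
T_2\;=\;\begin{pmatrix}2&0\\0&1\end{pmatrix}\;.
$$
{\rm (i)} Every analytic choice of the phases has $\{k_1,k_2\}=\{1,3\}$.

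\vspace{.1cm}

\noindent {\rm (ii)} $H^N$ is real, but $S^E$ is not real for $E\neq 0,\pm1$.

\vspace{.1cm}

\noindent {\rm (iii)} If each entry $A$ is replaced by
$\mbox{\rm diag}(A,A)$, so that $L=4$, then all entries are self-dual, but
$S^E$ is not self-dual for $E\neq 0,\pm1$.
\end{proposi}

\noindent {\bf Proof.} For $E\neq\pm1$ the matrix $b=T_2^{-1}(E-V_1)$ is
invertible, and $U=(Z-\imath)(Z+\imath)^{-1}$ with
$$
Z\;=\;ab^{-1}\;=\;E-V_2-T_2(E-V_1)^{-1}T_2
\;=\;E\,-\,\frac{E}{E^2-1}\begin{pmatrix}4&2E\\2E&1\end{pmatrix}\;.
$$

(i) The last matrix has the eigenvalues $\frac12(5\pm r)$, where
$r=\sqrt{9+16E^2}$. Because $r^2-25=16(E^2-1)$, one eigenvalue of $Z$ is
$$
z\;=\;E\,+\,\frac{8E}{5+r}\;.
$$
This function is analytic on all of $\RR$ and tends to $\pm\infty$ as
$E\to\pm\infty$. Thus $\theta=\pi+2\arctan(z)$ is analytic and runs from $0$ to
$2\pi$. Moreover, $e^{\imath\theta}=(z-\imath)/(z+\imath)$ is an eigenvalue of
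$U$, by continuity also at $E=\pm1$. For any analytic choice
$\theta_1,\theta_2$ the product
$(e^{\imath\theta}-e^{\imath\theta_1})(e^{\imath\theta}-e^{\imath\theta_2})$
vanishes identically, hence so does one of its factors. One of the $k_l$ is
therefore $1$, and the other is $3$ by \eqref{eq-limits}.

(ii) By Theorem~\ref{theo-osci}(vi), $S$ is real only if $U$ commutes with
$U'$. Since $U=\one-2\imath\,(Z+\imath)^{-1}$ and
$U'=2\imath\,(Z+\imath)^{-1}Z'(Z+\imath)^{-1}$, this is equivalent to $Z$
commuting with $Z'$. But
$$
ZZ'-Z'Z\;=\;\frac{E^2}{(E^2-1)^2}\begin{pmatrix}0&6\\-6&0\end{pmatrix}\;.
$$

(iii) One has $I^*\,\mbox{diag}(A,A)^t\,I=\mbox{diag}(A^t,A^t)$, so that
$\mbox{diag}(A,A)$ is self-dual exactly if $A$ is symmetric. This holds for
$V_1$, $V_2$ and $T_2$. The new phase velocity is $\mbox{diag}(S,S)$, and $S$
is not symmetric by (ii).
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Remark} The example attains the bound $L-1$ of
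Theorem~\ref{theo-osci}(iii) for $L=2$; the relabelling takes place at $E=0$,
where $Z=\nul$. It also shows what the homotopy argument of \cite{SB1} misses.
A deformation of $H^N$ preserves the sum of the $k_l$. But when it opens or
closes a level crossing, the analytic branches are reconnected and the
individual $k_l$ can jump.

\end{document}
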